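\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\infl}{Inf}
\DeclareMathOperator{\piv}{Piv}
\DeclareMathOperator{\loc}{Loc}
\DeclareMathOperator{\cro}{Cr}
\DeclareMathOperator{\ber}{Ber}
\DeclareMathOperator{\diam}{diam}

\title[Sharpness for majority dynamics percolation]{Sharpness for majority
dynamics percolation: \\ uniformly in time in the plane, \\ and at finite times
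in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves and Baldasso proved that box crossings in planar majority dynamics at a
fixed finite time have a polynomial threshold window, with an exponent depending
on the time. We prove this with an absolute exponent, uniformly over
$t\in[0,\infty]$, and with exponential decay off the critical point. On the way
we show that opinions fixate exponentially fast at every density. We also show
that the critical density converges, as $t\to\infty$, to a limit strictly larger
than the conjectured value $\frac12$. At finite times, we prove subcritical and
supercritical sharpness, with decay of optimal order, in every dimension
$d\geq2$ and for every symmetric attractive spin system of finite range.
\end{abstract}

\maketitle

\section{Introduction}

A percolation transition is sharp if large finite clusters are very unlikely at
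every non-critical parameter. This paper studies sharpness for the dependent
models obtained by running a particle system from a product measure.

In majority dynamics on $\Z^d$, the sites start with independent opinions, equal
to one (open) with probability $p$ and to zero (closed) otherwise. At the ticks
of its own rate-one Poisson clock, a site adopts the opinion of the majority of
its neighbors, and does nothing if they are evenly split. Let $\P_{p,t}$ be the
law of the configuration $\eta_t$ at time $t$. In the plane every site changes
its opinion finitely often (see~\cite{tt}, or Lemma~\ref{l:freeze}), so there we
also allow $t=\infty$. Let $\cC_0$ be the open cluster of the origin and set
\[
p_c(t)=\inf\{p\in[0,1]:\P_{p,t}[|\cC_0|=\infty]>0\},\qquad \inf\emptyset=1 .
\]

For $d=2$, let $H(\lambda n,n)$ be the event that an open path crosses
$[1,\lambda n]\times[1,n]$ horizontally. Alves and Baldasso~\cite{alb} proved
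that, for each $t<\infty$, its probability goes from near zero to near one in the
window $p_c(t)\pm n^{-\gamma(t)}$, for some $\gamma(t)>0$. They deduced one-arm
bounds of the form $\exp\{-cn/(\log n)^\varepsilon\}$. They conjectured that the
decay is exponential, and that their results extend to all dimensions and to many
other dynamics.

Our first theorem removes both the dependence on $t$ and the logarithm. Write
$B(x,n)=x+[-n,n]^d$ and $B_n=B(0,n)$. The symbol $\lra$ denotes connection by an
open path, and $\overset{*}{\lra}$ connection by a closed $*$-path, in which
diagonal steps are allowed.

\begin{teo}\label{t:uniform}
Consider majority dynamics on $\Z^2$. There are absolute constants $c,C,K>0$ such
that, for all $t\in[0,\infty]$ and $n\geq1$,
\begin{align}
\P_{p,t}[0\lra\partial B_n]&\leq C\exp\{-c\,(p_c(t)-p)^Kn\}
 &&\text{if }p<p_c(t),\label{e:u1}\\
\P_{p,t}[0\overset{*}{\lra}\partial B_n]&\leq C\exp\{-c\,(p-p_c(t))^Kn\}
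 &&\text{if }p>p_c(t).\label{e:u2}
\end{align}
In particular, for all $0<\gamma<1/K$ and $\lambda>0$, as $n\to\infty$,
\[
\sup_{t\in[0,\infty]}\P_{p_c(t)-n^{-\gamma},t}[H(\lambda n,n)]\to0,\qquad
\inf_{t\in[0,\infty]}\P_{p_c(t)+n^{-\gamma},t}[H(\lambda n,n)]\to1 .
\]
\end{teo}

At finite times, sharpness requires neither planarity nor the majority rule. A
\emph{monotone system} is given by a range $\rho\in\N$ and a measurable map
$\varphi:\{0,1\}^{B_\rho}\times[0,1]\to\{0,1\}$ which, in its first argument, is
non-decreasing and invariant under the symmetries of the cube. When the clock at
$x$ ticks, the opinion at $x$ becomes $\varphi(\eta(x+\cdot),u)$, where $u$ is an
independent uniform mark. Up to a linear time change, every attractive spin
system of finite range with the symmetries of $\Z^d$ has this form. Examples are
majority dynamics, the voter model, the contact process, and Ising Glauber
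dynamics at any temperature, including zero. We keep the notation above for these
systems.

\begin{teo}\label{t:alld}
Consider a monotone system on $\Z^d$, $d\geq2$, and let $t<\infty$. For each
$p\neq p_c(t)$ there are $c,C>0$ such that the following holds for all $n\geq1$.
\begin{enumerate}[(i)]
\item If $p<p_c(t)$, then
$\P_{p,t}[0\lra\partial B_n]\leq\P_{p,t}[|\cC_0|\geq n]\leq Ce^{-cn}$.
\item If $p>p_c(t)$, then
\[
\P_{p,t}[n\leq\diam\cC_0<\infty]\leq Ce^{-cn},\qquad
\P_{p,t}[n\leq|\cC_0|<\infty]\leq Ce^{-cn^{(d-1)/d}}.
\]
\end{enumerate}
Moreover, if $0<p_c(t)<1$, there is $c'>0$ such that
$\P_{p,t}[|\cC_0|=\infty]\geq c'(p-p_c(t))$ for all $p\geq p_c(t)$.
\end{teo}

\begin{remark}
For $p\in(0,1)$, the powers of $n$ in Theorem~\ref{t:alld} are optimal. Matching
lower bounds come from asking that a segment or a cube be initially open, that
its neighbors be initially closed, and that none of these sites tick before
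time~$t$.
\end{remark}

The last theorem describes the planar dynamics at large times. Its first part is
the main input for Theorem~\ref{t:uniform}.

\begin{teo}\label{t:limit}
Consider majority dynamics on $\Z^2$.
\begin{enumerate}[(i)]
\item For each $p\in(0,1)$ there are $c,C>0$ such that the origin changes its
opinion after time $s$ with probability at most $Ce^{-cs}$, for all $s\geq0$.
\item There are $c,C>0$ such that $|p_c(t)-p_c(\infty)|\leq Ce^{-ct}$ for all $t$.
\item $p_c(\infty)>\frac12$.
\end{enumerate}
\end{teo}

Part (i) and the equality $\lim_t p_c(t)=p_c(\infty)$ were conjectured by Amir
and Baldasso~\cite{amb}. Parts (ii) and (iii) disprove the conjecture
of~\cite{alb} that $p_c(t)\to\frac12$.

\bigskip
\noindent\textbf{Overview of the proofs.}
We treat the initial opinion and the clock of a site as a single variable. This
variable has a largest value (open, with no ticks) and a smallest one (closed,
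with no ticks), and both have positive probability. It follows that the influence
of a clock is at most a constant times that of an initial opinion. This replaces
the quenched comparison of~\cite{alb}, and the OSSS inequality then gives
Theorem~\ref{t:alld}(i).

The same observation shows that a small change of $p$ compensates any small
change in the law of the site variables. We use this to compare $\eta_t$ with a
finitely dependent model, in which we build a dense cluster when $p>p_c(t)$. A
weighted counting argument (Lemma~\ref{l:absorb}) shows that every long open path
joins this cluster, which leads to Theorem~\ref{t:alld}(ii).

In planar majority dynamics, a change of opinion that does not occur at the first
tick of the site completes a monochromatic unit square, and is therefore final.
Together with Lemma~\ref{l:absorb}, this gives exponential fixation, and hence
decoupling uniformly in time. Monochromatic squares also serve as extreme values
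whose probability does not depend on $t$, and Theorem~\ref{t:uniform} follows.
For Theorem~\ref{t:limit}(iii) we show that, if $p_c(\infty)\leq\frac12$, then
too many diagonal connections would be pivotal.

\bigskip
\noindent\textbf{Related works.}
Besides~\cite{alb,amb}, the closest work is that of Alves, Amir, Baldasso and
Teixeira~\cite{aabt} on Glauber dynamics. It is also planar, at finite times, and
has the logarithmic loss. Sharpness is known for some other short-range
models~\cite{hm}, and for the survival transition of monotone particle
systems~\cite{bdm}, which is a different question.

Our subcritical argument follows the method of Duminil-Copin, Raoufi and
Tassion~\cite{drt}. The dense cluster is built by the dynamic renormalisation of
Grimmett and Marstrand~\cite{gm}, with uniqueness replacing seeds as in Martineau
and Tassion~\cite{mt}. Reduction to a finitely dependent model is the strategy
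of~\cite{dgrs,sev} for Gaussian fields, where it is achieved by interpolation.
Lemma~\ref{l:absorb} is in the spirit of pattern theorems~\cite{madras}.
Section~\ref{s:thresholds} uses the exploration algorithm of~\cite{alb} and the
RSW theorem of~\cite{kst}, and the stability of monochromatic cycles is already
central in~\cite{alb,amb}. Section~\ref{s:limit} is an enhancement argument in
the sense of Aizenman and Grimmett~\cite{ag}. Comparisons between notions of
pivotality similar to the ones made there appear in~\cite{van}.

\bigskip
\noindent\textbf{Open problems.}
We do not obtain a polynomial window around $p_c(t)$ for $d\geq3$. At $t=0$ this
would give a polynomial bound on the correlation length of Bernoulli percolation,
which to our knowledge is open for $d=3$ (see~\cite{dkt}). In the plane, one
expects every $\gamma<\frac34$ to be admissible, while our exponent is not
explicit. We do not treat $t=\infty$ for $d\geq3$.

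\bigskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s:basic} collects standard tools, and Section~\ref{s:influence}
introduces the extreme values. Theorem~\ref{t:alld} is proved in
Sections~\ref{s:sub}--\ref{s:super}. Sections~\ref{s:fix}--\ref{s:limit} concern
planar majority dynamics and prove Theorems~\ref{t:uniform} and~\ref{t:limit}.

\section{Basic properties}\label{s:basic}

Distances and diameters refer to the supremum norm $|\cdot|$, and
$\partial B(x,n)=\{y:|y-x|=n\}$. Paths and connected sets are nearest-neighbor
unless marked with $*$. The constants $c,C>0$ may change from line to line.

Fix a monotone system and $t<\infty$. Let $\mathscr P_x$ be the set of marked
ticks of $x$ in $[0,t]$. The variables $X_x=(\eta_0(x),\mathscr P_x)$ are i.i.d.,
and we call their law $\mu_p$.

\medskip
\noindent\textbf{Cones of light.}
A sequence of distinct sites $x_0,\dots,x_m$ with $|x_i-x_{i-1}|\leq\rho$ is
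\emph{chronological} if $x_1,\dots,x_m$ have ticks at increasing times in
$[0,t]$. For a given sequence this has probability at most $t^m/m!$. The
\emph{cone} of $y$ is the set of starting points of chronological sequences
ending at $y$. The variables in the cone determine $\eta_s(y)$ for $s\leq t$, and
the cone can be found, working backwards in time, without looking at any other
variable. With $\Delta=(2\rho+1)^d$ and $m=\lceil r/\rho\rceil$,
\begin{equation}\label{e:cone}
\P[\text{the cone of $y$ is not contained in }B(y,r)]\leq\frac{(\Delta t)^m}{m!}.
\end{equation}

\noindent\textbf{Positive association.}
By Harris' theorem~\cite{harris}, a monotone Markov chain on a finite partially
ordered set, whose jumps are between comparable states, preserves positive
association. By~\eqref{e:cone} and approximation, $\P_{p,t}$ satisfies the FKG
inequality. So does the law of $\eta_\infty$ in planar majority dynamics.

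\medskip
\noindent\textbf{The OSSS inequality.}
Let $Y=(Y_i)$ be countably many independent variables. For a bounded function
$g$, set $\infl_i(g)=\E|g(Y)-g(Y^{(i)})|$, where $Y^{(i)}$ is $Y$ with the $i$-th
coordinate resampled. Suppose that a randomized algorithm determines
$f(Y)\in\{0,1\}$ after an almost surely finite number of queries, and that it
queries $Y_i$ with probability $\delta_i$. Then
\begin{equation}\label{e:osss}
\cov(f,g)\leq\sum_i\delta_i\infl_i(g).
\end{equation}
This is the two-function inequality of~\cite[Section 3]{osss}. We recall the
proof, which does not need finite spaces. Let $i_1,\dots,i_\tau$ be the queries
and $Y'$ an independent copy of $Y$. Let $Y^j$ equal $Y$ at
$i_{j+1},\dots,i_\tau$ and $Y'$ elsewhere. Then
$\cov(f,g)=\E[f(Y)(g(Y^0)-g(Y^\tau))]$. Given the first $j-1$ answers, on
$\{j\leq\tau\}$, the pair $(Y^{j-1},Y^j)$ has the unconditional law of
$(Y,Y^{(i)})$ with $i=i_j$. Telescoping gives~\eqref{e:osss}.

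\medskip
\noindent\textbf{Coarse graining.}
At scale $L$, the \emph{cell} of $v\in\Z^d$ is $Lv+[0,L)^d$. We identify cells
with their indices.

\begin{lemma}\label{l:peierls}
There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. Suppose
that each cell $v$ is declared bad with probability at most $\varepsilon_0$, by a
rule depending only on the variables in $B(Lv,4L)$. Then a given cell lies in a
$*$-connected set of at least $m\geq1$ bad cells with probability at most
$e^{-m}$.
\end{lemma}

\begin{proof}
At most $C^m$ $*$-connected sets of $m$ cells contain the given one. Each
includes $m/9^d$ cells at mutual distance at least $9$, and these are
independent.
\end{proof}

We will also use the following fact~\cite[Lemma 2.1]{dp} (see also~\cite{timar}).
\begin{equation}\label{e:bdry}
\parbox{0.82\textwidth}{If a box, or $\Z^d$, is partitioned into connected sets
$A$ and $A'$, with $A$ finite, then the sites of $A$ adjacent to $A'$ form a
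$*$-connected set.}
\end{equation}

\section{Influence and pivotality}\label{s:influence}

Let $\top=(1,\emptyset)$ and $\bot=(0,\emptyset)$. For two values $z,z'$ of a
site variable, write $z\preceq z'$ if $z=\bot$, or $z'=\top$, or they have the
same marked ticks and the initial opinion of $z$ is at most that of $z'$. This is
a partial order. We also write $\preceq$ for stochastic domination.

\begin{lemma}\label{l:mono}
If $X$ and $X'$ have finite cones and $X_x\preceq X'_x$ for all $x$, then
$\eta_s\leq\eta'_s$ for all $s\leq t$.
\end{lemma}

\begin{proof}
The inequality holds at time zero. It holds at all times at the sites with
$X_x=\bot$ or $X_x'=\top$. Every other site has the same marked ticks in both
processes, and its updates preserve the inequality because $\varphi$ is monotone.
We conclude by induction over the finitely many ticks in a cone.
\end{proof}

Call $x$ \emph{pivotal} for $f$ if changing $\eta_0(x)$, and nothing else,
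changes $f$.

\begin{prop}\label{p:infl}
If $f$ is the indicator of an increasing event depending on finitely many sites
of $\eta_t$, then
$\sum_x\infl_x(f)\leq e^t\frac{\partial}{\partial p}\E_{p,t}[f]$.
\end{prop}

\begin{proof}
Let $\piv_x$ be the event that setting $X_x=\top$ and setting $X_x=\bot$ give
different values of $f$. By Lemma~\ref{l:mono}, $\infl_x(f)\leq\P[\piv_x]$. The
event $\piv_x$ is independent of $X_x$, and $x$ is pivotal on
$\piv_x\cap\{\mathscr P_x=\emptyset\}$. Hence
$\P[\piv_x]\leq e^t\,\P[x\text{ is pivotal}]$. Given the clocks, $f$ is an
increasing function of finitely many initial opinions, whose number is integrable
by~\eqref{e:cone}. Russo's formula and dominated convergence give
$\sum_x\P[x\text{ is pivotal}]=\frac{\partial}{\partial p}\E_{p,t}[f]$.
\end{proof}

\begin{lemma}\label{l:dom}
If a law $\mu$ is within total variation distance $\delta e^{-t}$ of $\mu_p$,
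then $\mu_{p-\delta}\preceq\mu$ when $p-\delta\geq0$, and
$\mu\preceq\mu_{p+\delta}$ when $p+\delta\leq1$.
\end{lemma}

\begin{proof}
It is enough to test against non-decreasing $h$ with $h(\bot)=0$ and $h(\top)=1$.
Such a function takes values in $[0,1]$, so
\[
\pm\big(\mu_{p\pm\delta}(h)-\mu_p(h)\big)
=\delta\,\E[h(1,\mathscr P_0)-h(0,\mathscr P_0)]
\geq\delta e^{-t}\geq|\mu(h)-\mu_p(h)|.\qedhere
\]
\end{proof}

By Strassen's theorem, applied site by site, and Lemma~\ref{l:mono}, these
dominations pass to the configurations at time $t$. The law $\mu$ may vary from
site to site.

\begin{remark}
Erasing the ticks in $(s,t]$ changes $\mu_p$ by at most $t-s$. Hence
$|p_c(t)-p_c(s)|\leq e^t(t-s)$ for every monotone system. For Glauber dynamics,
continuity of $p_c$ was left open in~\cite{aabt}.
\end{remark}

\section{The subcritical phase}\label{s:sub}

\begin{proof}[Proof of Theorem~\ref{t:alld}(i) and of the linear lower bound]
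Let $\theta_n(p)=\P_{p,t}[0\lra\partial B_n]$, and let $p$ range over an interval
$[p_-,p_+]\subset(0,1)$. For $1\leq k\leq n$, the event $\{0\lra\partial B_n\}$
is determined by exploring, inside $B_n$, the open clusters that meet
$\partial B_k$. To examine a site, the algorithm queries the variables in its
cone.

If $X_x$ is queried, there is a chronological sequence $x=x_0,\dots,x_m$ such
that $x_m$ lies in $\partial B_k$ or is adjacent to an open path to
$\partial B_k$. For each possible sequence, fix a connected set $\Gamma$
containing it, with $|\Gamma|\leq d\rho m+1$. By Lemma~\ref{l:mono}, we have
$x\lra\partial B_k$ after the variables in $\Gamma$ are replaced by $\top$. This
last event does not depend on the variables in $\Gamma$. It is therefore
independent of the sequence being chronological, and its probability is at most
$(pe^{-t})^{-|\Gamma|}\,\P_{p,t}[x\lra\partial B_k]$. Thus
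\[
\delta_x\leq\sum_{m\geq0}\frac{(\Delta t)^m}{m!}\,(pe^{-t})^{-d\rho m-1}\,
\P_{p,t}[x\lra\partial B_k]\leq C\,\theta_{||x|-k|}.
\]
Choosing $k$ uniformly gives $\delta_x\leq\frac{2C}n\sum_{j<n}\theta_j$ for every
$x$. Since $1-\theta_n\geq(1-p)e^{-t}$, inequality~\eqref{e:osss} and
Proposition~\ref{p:infl} yield
\[
\theta_n'\geq c\,\frac{n}{\sum_{j=0}^{n-1}\theta_j}\,\theta_n
\qquad\text{on }[p_-,p_+].
\]
By~\cite[Lemma 3.1]{drt}, such inequalities imply that there is
$\tilde p\in[p_-,p_+]$ such that $\theta_n(p)$ decays exponentially for
$p_-\leq p<\tilde p$, and $\lim_n\theta_n(p)\geq c(p-\tilde p)$ for
$\tilde p<p\leq p_+$. If $p_+<p_c(t)$, then $\tilde p=p_+$, so $\theta_n$ decays
exponentially at every $p<p_c(t)$. If $p_-<p_c(t)<p_+$, then $\tilde p=p_c(t)$.
This gives the linear bound, which extends up to $p=1$ by monotonicity.

For the volume, fix $p<p_c(t)$. Call the cell $v$ bad if it contains a site $x$
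with $x\lra\partial B(x,L)$, or if the cone of some $y\in B(Lv,3L)$ leaves
$B(y,L)$. Lemma~\ref{l:peierls} applies when $L$ is large. If
$|\cC_0|\geq n>(2L+1)^d$, then $\cC_0$ meets at least $n/L^d$ cells, and all of
them are bad.
\end{proof}

\section{An absorption lemma}\label{s:absorb}

In Bernoulli percolation, a long cluster is very likely to contain one of any
dense family of small patterns, as one sees by exploring it. Here, planting a
pattern also changes the sites around it, so we argue by counting. For a scale
$L$, we write from now on
\[
R=\lceil\log^2L\rceil .
\]

\begin{lemma}\label{l:absorb}
Let $\omega\in\{0,1\}^{\Z^d}$ be i.i.d.\ with density at least $\varepsilon>0$.
Let $\sigma\in\{0,1\}^{\Z^d}$ be a non-decreasing function of $\omega$ such that,
for $y\in B(x,L)$, the value $\sigma(y)$ depends only on $\omega$ in $B(y,R)$.
Let $\mathcal A$ be a set that meets every path in $B(x,L)$ of diameter at least
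$R$. For $z\in\mathcal A$, let $S_z\subset B(z,R)$ be a connected set of at most
$k$ sites, containing $z$, such that $\omega\equiv1$ on $S_z$ implies
$\sigma\equiv1$ on $S_z$.

If $L\geq L_0(d,k,\varepsilon)$, then the probability that the $\sigma$-open
cluster of $x$ in $B(x,L)$ reaches $\partial B(x,L)$ and contains none of the
sets $S_z$ is at most $e^{-\sqrt L}$.
\end{lemma}

\begin{proof}
Take $x=0$. Let $G_r$ be the event in the statement with $B_r$ in place of $B_L$.
These events decrease with $r$. It suffices to prove that, for
$r'=r+R^3\leq L$,
\begin{equation}\label{e:hazard}
\P[G_{r'}]\leq CR^{2d}\,\P[G_r\setminus G_{r'}],
\end{equation}
because then $\P[G_L]\leq(1-cR^{-2d})^{\lfloor L/R^3\rfloor}$.

Give the site $y$ the weight $w(y)=2^{|y|/R}$, and let $a=2^{r'/R-1}$, the weight
of a site of $\partial B_{r'-R}$. For $\omega\in G_{r'}$, choose an open
self-avoiding path from $0$ to $\partial B_{r'}$, and let $\pi(\omega)$ be its
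shortest initial segment of total weight at least $a$. Then $\pi\subset B_{r'-R}$
and $a\leq w(\pi)\leq2a$. Set
\[
A(\omega)=(\pi(\omega)\cap\mathcal A)\setminus B_{r+2R},
\]
and $A(\omega)=\emptyset$ if $\omega\notin G_{r'}$. The total weight of
$B_{r+3R}$ is at most $(2L+1)^d2^{r/R+3}\leq a/2$. Following $\pi$ backwards, we
see that each site of $\pi\setminus B_{r+3R}$ is within distance $R$ of
$A(\omega)$. Therefore
\begin{equation}\label{e:wlow}
w(A(\omega))\geq\frac{a}{4(2R+1)^d}\qquad\text{on }G_{r'}.
\end{equation}

For $z\in A(\omega)$, let $\omega^z$ be $\omega$ with ones on $S_z$. This change
increases $\sigma$, and within $B_L$ it affects only $B(z,2R)$, which is disjoint
from $B_r$. It also makes $\pi\cup S_z\subset B_{r'}$ open. Hence
$\omega^z\in G_r\setminus G_{r'}$.

Given $\omega'$, let $A'(\omega')$ be the set of $z$ such that $\omega'=\omega^z$
for some $\omega$ with $z\in A(\omega)$. If it is not empty, fix one such pair
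$(\omega_0,z_0)$ and let $W=\pi(\omega_0)\cup S_{z_0}$. The set $W$ is open in
$\sigma(\omega')$, and $w(W)\leq2(k+1)a$. For any such pair $(\omega,z)$, the set
$W$ is not entirely open in $\sigma(\omega)$, since $\omega\in G_{r'}$. So $z$ is
within distance $2R$ of $W$, and
\begin{equation}\label{e:wup}
w(A'(\omega'))\leq8(k+1)(4R+1)^d\,a\,\mathbf 1_{G_r\setminus G_{r'}}(\omega').
\end{equation}
Finally, $\P[z\in A(\omega)]\leq\P[z\in A'(\omega^z)]\leq
\varepsilon^{-k}\,\P[z\in A'(\omega)]$ for each $z\in\mathcal A$. Multiplying by
$w(z)$, summing over $z$, and using~\eqref{e:wlow} and~\eqref{e:wup}, we
get~\eqref{e:hazard}.
\end{proof}

\section{The supercritical phase}\label{s:super}

We first construct a dense cluster. Its existence is an increasing event, so we
can use stochastic domination.

\begin{prop}\label{p:dense}
Let $p>p_c(t)$ and $\kappa>0$. There is $k$ such that, for all large $L$, the
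following holds with $\P_{p,t}$-probability at least $1-\kappa$: there is a
connected open set $\mathcal B\subset B_{3L}$ such that every path in $B_{2L}$ of
diameter at least $R$ comes within distance $k$ of $\mathcal B$.
\end{prop}

\begin{proof}
Let $\delta=(p-p_c(t))/4$, $p_j=p_c(t)+j\delta$ and $b=\delta e^{-t}/2$. We
identify configurations with their sets of open sites, and write $\ber(b)$ for an
independent Bernoulli set of density $b$.

\smallskip
\emph{Step 1: a finitely dependent model.}
Fix an integer $M>dt/b$ and split $[0,t]$ into equal intervals
$I_0,\dots,I_{M-1}$. Erase the ticks of $x$ in $I_j$ whenever
$\lfloor x_i/\rho\rfloor\equiv j\pmod M$ for some coordinate $i$. This changes
the law of each variable by at most $dt/M<b$. Let $\chi$ be the resulting
configuration at time $t$, for initial density $p_3$.

During $I_j$, the silenced sites form walls of thickness $\rho$, which confine a
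chronological sequence to a box of side less than $\rho M$. So $\chi(y)$ depends
only on the variables in $B(y,D)$, where $D=\rho M(M+1)$. Replacing each variable
by $\top$, or by $\bot$, with probability $b$, and applying Lemmas~\ref{l:mono}
and~\ref{l:dom}, we obtain
\begin{equation}\label{e:sandwich}
\zeta:=\eta_t(p_1)\cup\ber(b)\preceq\eta_t(p_2)\preceq\chi\setminus\ber(b),
\qquad\chi\cup\ber(b)\preceq\eta_t(p).
\end{equation}

\emph{Step 2: a finite-size estimate.}
A \emph{facet} of $B_N$ is the intersection of one of its faces with a closed
orthant. There are $d2^d$ of them, all equivalent under symmetries. We claim
that, for each $\alpha>0$, there is $m$ such that, for all large $N$, all sets
$A\subset B(x,m)$ of $m$ sites and all facets $F$ of $B(x,N)$,
\begin{equation}\label{e:facet}
\P\big[A\lra F\text{ inside $B(x,N)$, in }\chi\setminus\ber(b)\big]\geq1-\alpha.
\end{equation}

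By~\eqref{e:sandwich}, it is enough to prove this for $\zeta$ and $x=0$. The
process $\zeta$ is symmetric and positively associated, and it percolates. It is
mixing, being a factor of an i.i.d.\ field. It is also insertion tolerant, so its
infinite cluster is unique by the Burton--Keane theorem~\cite[Section 7.3]{lp}.

By mixing and Chebyshev's inequality, a set of $m$ sites meets the infinite
cluster with probability at least $1-u_m$, where $u_m\to0$ does not depend on the
set. The square-root trick shows that $B_m\lra F$ in $B_N$ with probability at
least $1-u_m^{1/(d2^d)}$. By uniqueness, with probability tending to one as
$N\to\infty$, all the sites of $B_m$ connected to $\partial B_N$ are connected to
each other in $B_N$. These three events together imply $A\lra F$ in $B_N$, which
proves the claim.

\smallskip
\emph{Step 3: exploration.}
We choose $\alpha$ below, and then $m$ and $N\geq 2D+1$ as in Step 2. Let
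$\Lambda=\{\lfloor y/N\rfloor:y\in B_{2L}\}$. For each edge $e=\{v,v'\}$ of
$\Lambda$, let $\xi_e$ be an independent Bernoulli subset of
$U_e=B(Nv,3N)\cup B(Nv',3N)$ of density $b'=b/(2d7^d+1)$. Let $\xi_0$ be one more
such subset of $B_L$. The union of all these sets is dominated by $\ber(b)$.
By~\eqref{e:sandwich}, it suffices to find $\mathcal B$ in their union
with~$\chi$.

With probability tending to one as $L\to\infty$, the set $\xi_0$ contains a
connected set of $m$ sites. Take it as the initial value of $\mathcal B$, and
declare \emph{reached} one $v_0\in\Lambda$ such that $\mathcal B$ meets
$B(Nv_0,N)$. We let $\mathcal B$ grow, always revealing exactly the site
variables within distance $D+1$ of it. These determine $\chi$ on the neighbors of
$\mathcal B$.

As long as there is an untested edge $e$ from a reached $v$ to an unreached $v'$,
we test it as follows. We reveal $\xi_e$, and add to $\mathcal B$, one at a time
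and for as long as possible, neighboring sites of $U_e\cap(\chi\cup\xi_e)$. The
test succeeds, and $v'$ is reached, if $\mathcal B$ then meets $B(Nv',N)$.

Condition on the history before a test. Choose $x\in\mathcal B\cap B(Nv,N)$ and a
connected set $A\subset\mathcal B$ of $m$ sites containing $x$. Some facet $F$ of
$B(x,N)$ is contained in $B(Nv',N)$: take the face in the direction $v'-v$, and
let each other coordinate point from $x$ towards $Nv$. Let $V$ be the set of
sites within distance $2D+1$ of $\mathcal B$. Outside $V$, the configuration
$\chi$ depends only on unrevealed variables, so it has its unconditional law.

Let $W$ be the set of $y\in V\cap B(x,N)$ that belong to $F$, or have a neighbor
joined to $F$ by a $\chi$-open path in $B(x,N)\setminus V$. It is a function of
$\chi$ outside $V$. Every $\chi$-open path from $A$ to $F$ in $B(x,N)$ meets $W$,
at its last site in $V$. Applying~\eqref{e:facet} to a fresh copy of $\chi$, we
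get $b^j\,\P[|W|\leq j]\leq\alpha$ for every $j$.

Each $y\in W$ is joined to $\mathcal B$ by a path of at most $d(2D+2)$ sites in
$B(y,2D+1)\subset U_e$. The test succeeds if one of these paths lies in $\xi_e$,
and at least $|W|/(8D+5)^d$ of them are disjoint. So the conditional probability
of failure is at most
\[
\beta:=\alpha b^{-j}+\big(1-(b')^{d(2D+2)}\big)^{j/(8D+5)^d}.
\]
Since $D$ does not depend on $\alpha$, we can make $\beta$ as small as we wish by
choosing $j$ and then $\alpha$. The final reached set stochastically dominates
the cluster $\cK$ of $v_0$ in Bernoulli bond percolation on $\Lambda$ with
parameter $1-\beta$.

\smallskip
\emph{Step 4: the holes are small.}
Call \emph{obstacle} a $*$-connected subset of $\Lambda$ all of whose sites are
incident to closed edges. A given site lies in an obstacle of size $s$ with
probability at most $(C\sqrt\beta)^s$. So, for small $\beta$ and large $L$, with
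probability at least $1-\kappa/2$, every obstacle $S$ has $|S|\leq\log L$ and is
at distance more than $|S|$ from $v_0$.

On this event, let $\mathcal D$ be a component of $\Lambda\setminus\cK$.
By~\eqref{e:bdry}, its sites adjacent to $\Lambda\setminus\mathcal D$ form an
obstacle $S$, which lies in a cube $\Lambda'$ of diameter less than $|S|$. The
set $\Lambda\setminus\Lambda'$ is connected, avoids $S$ and contains $v_0$. Hence
$\mathcal D\subset\Lambda'$, and $\diam\mathcal D\leq\log L$. For large $L$,
every path in $B_{2L}$ of diameter at least $R$ therefore contains a site $y$
such that $\lfloor y/N\rfloor$ is reached. This proves the proposition with
$k=2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alld}(ii)]
Call the cell $v$ good if the cone of each $y\in B(Lv,3L)$ lies in $B(y,L)$, and
some connected open subset of $B(Lv,3L)$ meets all the cells adjacent to $v$ and
contains every site $x$ of the cell $v$ with $x\lra\partial B(x,L)$. We claim
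that a cell is bad with probability at most $\varepsilon_0$ when $L$ is large.

Write $\mu_p=(1-\varepsilon)\mu^\circ+\varepsilon\delta_\top$. For small
$\varepsilon>0$, the measure $\mu^\circ$ is a probability, $\mu^\circ\leq2\mu_p$,
and by Lemma~\ref{l:dom} it dominates $\mu_{p'}$ for some $p'>p_c(t)$. Sample
$X^\circ$ i.i.d.\ from $\mu^\circ$, and obtain $X$ by placing $\top$ on an
independent Bernoulli set $\omega$ of density $\varepsilon$. The
bound~\eqref{e:cone} holds for $X^\circ$ with $2t$ in place of $t$. Hence, with
probability at least $1-\varepsilon_0/2$, the cone in $X^\circ$ of each
$y\in B_{3L}$ lies in $B(y,R)$, and $\eta_t(X^\circ)$ contains a set $\mathcal B$
as in Proposition~\ref{p:dense}.

Condition on such an $X^\circ$. Placing $\top$ only shrinks cones, so
$\sigma=\eta_t(X)$ is a function of $\omega$ as in Lemma~\ref{l:absorb}. Let
$\mathcal A$ be the set of sites within distance $k$ of $\mathcal B$, and let
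$S_z$ be a shortest path from $z$ to $\mathcal B$. By the lemma, except with
probability $L^de^{-\sqrt L}$, each $x\in[0,L)^d$ with $x\lra\partial B(x,L)$ is
connected to $\mathcal B$ in $B(x,L)$. The set $\mathcal B$ is open in $\sigma$
and meets all the adjacent cells. This proves the claim.

Now suppose that $2L\leq\diam\cC_0<\infty$, and let $\cK$ be the set of cells
that meet $\cC_0$. If $v\in\cK$ is good, then all its neighbors are in $\cK$. So
the set $S$ of cells of $\cK$ adjacent to the infinite component of
$\Z^d\setminus\cK$ consists of bad cells. It is $*$-connected by~\eqref{e:bdry}.
It has the same projections as $\cK$ on the coordinate hyperplanes, so
$|S|\geq\diam\cK$ and, by the Loomis--Whitney inequality,
$|S|\geq|\cK|^{(d-1)/d}$. In particular $S$ lies within distance $|S|$ of the
origin. Lemma~\ref{l:peierls} bounds the probability that $|S|\geq m$ by
$\sum_{j\geq m}(2j+1)^de^{-j}$, and both estimates follow.
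\end{proof}

\section{Fixation}\label{s:fix}

From now on we consider majority dynamics on $\Z^2$, and $X_x$ includes all the
ticks of $x$ in $[0,\infty)$. A \emph{flip} is a change of opinion, and a
\emph{square} is a translate of $\{0,1\}^2$. A site flips only when at least
three of its neighbors disagree with it. Hence a monochromatic set in which every
site has at least two neighbors, such as a square, never changes. We call such a
set \emph{stable}.

Suppose that $y$ flips to the opinion $i$ at a time $s$ which is not its first
tick. At its previous tick, at most two neighbors of $y$ had opinion $i$. So some
neighbor $x$ flips to $i$ at a time $s'$ between these two ticks, and keeps this
opinion until time $s$. We choose one such flip and call it the \emph{parent} of
the flip of $y$.

\begin{lemma}\label{l:freeze}
A flip that does not occur at the first tick of its site completes a
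monochromatic square. In particular, it is the last flip of that site, and each
site flips at most twice.
\end{lemma}

\begin{proof}
Keep the notation above and take $i=1$. During $[s',s)$, the site $x$ is open and
$y$ is closed. At time $s$, the site $y$ has an open neighbor $y'$ with $y'-y$
perpendicular to $y-x$. Let $x'=x+y'-y$. Since $x$ flipped while $y$ was closed,
$x'$ was open at time $s'$.

The state in which $x'$ is closed and $y'$ is open cannot be entered during
$[s',s)$. Indeed, $x'$ cannot close while $x$ and $y'$ are open, and $y'$ cannot
open while $y$ and $x'$ are closed. So $x,y,x',y'$ are all open at time $s$.
\end{proof}

Following parents, we see that every flip is the end of a \emph{chain} of flips
$(x_0,s_0),\dots,(x_m,s_m)$ to the same opinion. Here $s_0$ is the first tick of
$x_0$, and $s_j$ is the first tick of $x_j$ after $s_{j-1}$. By
Lemma~\ref{l:freeze}, the path $x_0,\dots,x_m$ is self-avoiding.

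At scale $L$, let $T=(\log L)^{3/2}$. Call the cell $v$ \emph{regular} if:
\begin{enumerate}[(a)]
\item each $y\in B(Lv,3L)$ ticks before time $T$, and its cone at time $T$ lies
in $B(y,R)$;
\item for each $x$ in the cell and each neighbor $y$ of $x$, if the monochromatic
cluster of $x$ in $B(x,L)\setminus\{y\}$ at time $T$ reaches $\partial B(x,L)$,
then it contains a square.
\end{enumerate}
Regularity depends only on the variables in $B(Lv,4L)$.

\begin{lemma}\label{l:regular}
The probability that a cell is not regular decays faster than any power of $L$,
uniformly for $p$ in compact subsets of $(0,1)$. Moreover, if $L$ is large and
$J=2(2L+1)^2$, then no site $x_j$ of a chain with $J\leq j<m$ lies in a regular
cell.
\end{lemma}

\begin{proof}
By~\eqref{e:cone}, (a) fails with probability at most $CL^2(e^{-T}+e^{-R})$.
Condition on clocks satisfying (a), and fix $x$, $y$ and an opinion $i$. Apply
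Lemma~\ref{l:absorb} with $\omega$ the indicator of $\{\eta_0=i\}$ and $\sigma$
that of $\{\eta_T=i\}\setminus\{y\}$. Take $\mathcal A=\Z^2\setminus\{y\}$, and
let $S_z$ be a square containing $z$ but not $y$. It follows that (b) fails with
conditional probability at most $8L^2e^{-\sqrt L}$.

Now consider a chain of flips to zero, say, and suppose that $x_j$ lies in a
regular cell, with $J\leq j<m$. Let $k<j$ be the largest index with
$x_k\in\partial B(x_j,L)$. Since the chain is self-avoiding, $k$ exists and
$k\geq(2L+1)^2$. We have $s_k>T$, as otherwise $x_0,\dots,x_k$ would all lie in
$B(x_k,R)$ by (a).

By (a) and Lemma~\ref{l:freeze}, each of $x_k,\dots,x_{j+1}$ flips only once
after time $T$. So $x_l$ is open during $[T,s_l)$, for $k\leq l\leq j+1$. By (b),
at time $T$ there is an open path from $x_j$ to an open square, both avoiding
$x_{j+1}$. Let $S$ be their union. Every site of $S$ has two neighbors in
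$S\cup\{x_{j+1}\}$, so no site of $S$ flips during $(T,s_{j+1})$. This
contradicts the flip of $x_j$ at time $s_j$.
\end{proof}

Consider the two processes started from $\eta_0$ in $B(y,r)$ and from all ones,
or all zeros, outside. In both, the outside is stable. Let $\loc(y,r)$ be the
event that they agree at $y$ at all times. This event depends only on the
variables in $B(y,r)$. When it holds, these variables determine the whole
trajectory of $y$, by monotonicity.

\begin{prop}\label{p:loc}
Theorem~\ref{t:limit}(i) holds, and $\P[\loc(y,r)^c]\leq Ce^{-cr}$. The constants
are uniform for $p$ in compact subsets of $(0,1)$.
\end{prop}

\begin{proof}
Fix $L$ so that Lemma~\ref{l:peierls} applies to the non-regular cells. Let $s$
be large and $m_0=\lfloor s/10\rfloor$. Suppose that, for some initial
configuration agreeing with $\eta_0$ on $B_s$, the origin flips after time $s$.
Consider the chain of this flip.

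Along a fixed self-avoiding path, the rule defining $s_0,\dots,s_m$ makes $s_m$ a
sum of $m+1$ independent exponential variables. So the case $m<m_0$ has
probability at most $\sum_{m<m_0}4^m2^{m+1}e^{-s/2}\leq Ce^{-s/4}$.

If $m\geq m_0$, then the sites $x_j$ with $m-m_0+J\leq j<m$ lie in non-regular
cells, by Lemma~\ref{l:regular}. These sites are in $B_{m_0}$, so the same cells
are non-regular for $\eta_0$. They form a connected set of at least
$(m_0-J)/L^2$ cells, one of which contains a neighbor of the origin. By
Lemma~\ref{l:peierls}, this has probability at most $Ce^{-cs}$.

This proves Theorem~\ref{t:limit}(i). Now take $s=r/100$. Except with probability
$Ce^{-cr}$, neither of the processes defining $\loc(y,r)$ flips at $y$ after time
$s$, and by~\eqref{e:cone} they agree at $y$ up to time $s$.
\end{proof}

\section{Sharp thresholds}\label{s:thresholds}

A \emph{block} is a square $x+\{0,1\}^2$ with $x\in2\Z^2$. Initially
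monochromatic blocks are stable. Comparison with Bernoulli percolation of blocks
therefore gives $a>0$ such that $p_c(t)\in[2a,1-2a]$ for all $t\in[0,\infty]$. By
monotonicity, it suffices to consider $p\in[a,1-a]$. All the constants in this
section are absolute.

Let $\cro(m,n)$ be the event that an open path crosses $[-m,m]\times[-n,n]$
horizontally, and let $\cro^*(m,n)$ be its analogue for closed $*$-paths. By
duality, $\P_{p,t}[\cro(m,n)]=1-\P_{p,t}[\cro^*(n,m)]$. By
Proposition~\ref{p:loc}, these probabilities are uniform limits of polynomials in
$p$, and so they are continuous.

\begin{lemma}\label{l:criterion}
There are $\varepsilon_1>0$ and $n_0$ such that, if $n\geq n_0$ and
$\P_{p,t}[\cro(n,3n)]\leq\varepsilon_1$, then
$\P_{p,t}[0\lra\partial B_m]\leq e^{7-m/n}$ for all $m$. The same holds for
closed $*$-paths, and in that case $\eta_t$ percolates.
\end{lemma}

\begin{proof}
At scale $n$, call the cell $v$ bad if $B(nv,n)\lra\partial B(nv,3n)$, or if
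$\loc(y,n)$ fails for some $y\in B(nv,3n)$. This depends only on the variables in
$B(nv,4n)$, and has probability at most $4\varepsilon_1+Cn^2e^{-cn}$, which we
can make smaller than $\varepsilon_0$. For $m\geq7n$, an open path from $0$ to
$\partial B_m$ visits at least $m/n$ cells, all of them bad, and
Lemma~\ref{l:peierls} applies. The closed case is identical. There, by
Borel--Cantelli, only finitely many closed $*$-circuits surround the origin, so
there is an infinite open cluster.
\end{proof}

By continuity in $p$, both $\cro(n,3n)$ and $\cro^*(n,3n)$ have probability at
least $\varepsilon_1$ at $p_c(t)$, for $n\geq n_0$. Theorem 1 of~\cite{kst}
provides an increasing homeomorphism $\psi$ of $[0,1]$ such that
$\P[\cro(3n,n)]\geq\psi(\P[\cro(n,3n)])$ for all $n$ and every positively
associated bond percolation with the symmetries of $\Z^2$. Apply it to the edges
with two open endpoints. Together with duality, it gives, at $p=p_c(t)$,
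\begin{equation}\label{e:rsw}
0<\psi(\varepsilon_1)\leq\P_{p,t}[\cro(3n,n)]\leq\P_{p,t}[\cro(n,3n)]
\leq\psi^{-1}(1-\varepsilon_1)<1 .
\end{equation}

By~\eqref{e:rsw} and FKG, for $p\leq p_c(t)$ and $r\geq n_0$, there is a closed
$*$-circuit around $B_r$ in $B_{3r}$ with probability at least $c$. Consider
these annuli for $r=10^j\lceil n^{1/4}\rceil\leq\sqrt n/3$. Except with
probability $o(n^{-1})$, the event $\loc(y,\lceil\log^2n\rceil)$ holds for all
$y\in B_{3n}$, and then the configurations in the annuli coincide with
independent ones. Hence there is $\nu\in(0,\frac14)$ such that, for large $n$,
\begin{equation}\label{e:arm}
\P_{p,t}\big[B_{n^{1/4}}\lra\partial B_{\lfloor\sqrt n\rfloor}\big]\leq n^{-2\nu}
\qquad\text{for }p\leq p_c(t).
\end{equation}
The same bound holds for closed $*$-paths when $p\geq p_c(t)$.

We apply~\eqref{e:osss} with one coordinate $(X_x)_{x\in Q}$ for each block $Q$.
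Let $f$ be the indicator of an increasing event for $\eta_t$. Let $\piv_Q$ be the
event that making $Q$ initially open and making it initially closed give
different values of $f$. Whatever the clocks in $Q$, these two choices act as
$\top$ and $\bot$ on $Q$. Using Lemma~\ref{l:mono}, and then changing the four
opinions one at a time, we get
\begin{equation}\label{e:block}
\infl_Q(f)\leq\P[\piv_Q]\leq a^{-3}\sum_{x\in Q}\P[x\text{ is pivotal}].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
Let $f$ be the indicator of $\cro(n,3n)$, let $F(p)=\E_{p,t}[f]$, and let
$p\leq p_c(t)$. Choose a column of the rectangle uniformly, and explore the open
clusters of the rectangle that meet it. To examine $y$, query the blocks meeting
$B(y,r)$ for $r=1,2,\dots$, until $\loc(y,r)$ holds.

If a block $Q$ is queried, then one of three things happens: some
$\loc(y,\lceil\log^2n\rceil)$ fails, or the column is within distance $2\sqrt n$
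of $Q$, or the event in~\eqref{e:arm} occurs around a fixed site of $Q$. So
$\delta_Q\leq n^{-\nu}$ for large~$n$.

The function $F$ is non-decreasing. Raising the density only on a finite set and
using Russo's formula, we see that $F'(p)\geq\sum_x\P[x\text{ is pivotal}]$
wherever the derivative exists. By~\eqref{e:osss}, \eqref{e:block}
and~\eqref{e:rsw}, we have $F'\geq cn^\nu F$ almost everywhere on $[a,p_c(t)]$.
With $\delta=p_c(t)-p>0$, this gives $F(p)\leq\exp\{-c\delta n^\nu\}$. Setting
$K=1/\nu$ and taking $C$ large, we conclude that
\begin{equation}\label{e:length}
\P_{p,t}[\cro(n,3n)]\leq\varepsilon_1/2
\qquad\text{for }n=\lceil C\delta^{-K}\rceil .
\end{equation}
Lemma~\ref{l:criterion} now gives~\eqref{e:u1}. The same argument for
$\cro^*(n,3n)$ and $p\geq p_c(t)$ gives~\eqref{e:u2}. The statements about
$H(\lambda n,n)$ follow from duality and a union bound over one side of the
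rectangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}(ii)]
Suppose that $\delta=|p_c(t)-p_c(\infty)|>0$. Let $p$ be the smaller of the two
values, and take $n$ as in~\eqref{e:length}. One of $\P_{p,t}$ and
$\P_{p,\infty}$ gives $\cro(n,3n)$ probability at least $\varepsilon_1$, and the
other at most $\varepsilon_1/2$. By Proposition~\ref{p:loc}, the difference is at
most $Cn^2e^{-ct}$. Hence $\delta^{2K}\leq Ce^{-ct}$.
\end{proof}

\section{The limiting critical density}\label{s:limit}

We prove Theorem~\ref{t:limit}(iii) by contradiction. Assume that
$p_c(\infty)\leq\frac12$, fix $p=\frac12$, and write $\eta=\eta_\infty$.
By~\eqref{e:rsw}, FKG and the symmetry between the opinions,
\begin{equation}\label{e:both}
\parbox{0.82\textwidth}{large rectangles of a fixed shape are crossed, and large
annuli of a fixed shape contain circuits, with probability bounded below, by
nearest-neighbor paths of either opinion.}
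\end{equation}

Add a vertex at the \emph{center} of each face of $\Z^2$, joined to its four
corners, and open the centers independently with probability
$q\in[\frac14,\frac34]$. Let $f$ be the indicator of an open horizontal crossing
of $[-n,n]^2$ in this triangulation. Then $f=0$ exactly when there is a closed
vertical crossing. By Russo's formula, $\Phi=\frac{\partial}{\partial q}\E[f]$ is
the expected number of pivotal centers. We will show that $\Phi\to\infty$ with
$n$, uniformly in $q$. This is impossible, since $\int\Phi\,dq\leq1$.

Let $G(x,r)$ be the event that opening all the vertices of $x+[-r,r]^2$, in the
final configuration, gives $f=1$, while closing them gives $f=0$. Set
\[
I(m)=\sum_{Q\cap B_m\neq\emptyset}\P[\piv_Q].
\]

\begin{lemma}\label{l:geo}
If $r$ is large and $B(x,4r)\subset B_n$, then
\begin{equation}\label{e:geo}
\P[G(x,r)]\leq C\sum_{Q\cap B(x,4r)\neq\emptyset}\P[\piv_Q].
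\end{equation}
Moreover, $I(n/2)\to\infty$ as $n\to\infty$, uniformly in $q$.
\end{lemma}

\begin{proof}
Let $A_1$ and $A_0$ be the events that there is an open crossing once the box is
opened, respectively closed. Thus $G(x,r)=A_1\setminus A_0$. Let
$\eta^-\leq\eta\leq\eta^+$, where $\eta^\pm$ are the final configurations when
$\eta_0$ is replaced by a constant outside $B(x,4r)$. Let $O_1$ be the event that
$\eta^-$ has an open circuit around $B(x,r)$ in $B(x,3r)$, and $O_0$ the event
that $\eta^+$ has a closed one. Both have probability at least $c$,
by~\eqref{e:both} and Proposition~\ref{p:loc}.

An ordered pair of processes with the same clocks is a monotone system with three
totally ordered states per site, so Harris' theorem applies to it. Since $f=1$ on
$A_1\cap O_1$, we get $\E[f\mid O_1]\geq\P[A_1]$. In the same way,
$\E[f\mid O_0]\leq\P[A_0]$. Let $g$ be the conditional expectation of $f$ given
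the blocks that meet $B(x,4r)$. These blocks determine $O_0$ and $O_1$, so
\[
\P[G(x,r)]\leq\E[g\mid O_1]-\E[g\mid O_0]\leq C\,\E|g-\E g|
\leq C\sum_Q\infl_Q(g).
\]
We have $\infl_Q(g)\leq\infl_Q(f)\leq\P[\piv_Q]$, and $\infl_Q(g)=0$ unless $Q$
meets $B(x,4r)$. This proves~\eqref{e:geo}.

Now take $x=0$ and $r=\lfloor n/10\rfloor$. Consider the four rectangles of width
$r$ that run along the axes from $\partial B_r$ to $\partial B_n$. If the
horizontal ones have open crossings and the vertical ones have closed crossings,
then $G(0,r)$ occurs. So $\P[G(0,r)]\geq c$, by~\eqref{e:both} and
Proposition~\ref{p:loc}. The last display then gives $\cov(f,g)=\var(g)\geq c$.

Closed nearest-neighbor circuits block open paths of the triangulation.
Hence~\eqref{e:arm} holds for such paths, possibly with a smaller $\nu$, and the
algorithm of Section~\ref{s:thresholds} determines $f$ with
$\delta_Q\leq n^{-\nu}$. By~\eqref{e:osss}, $I(n/2)\geq cn^\nu$.
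\end{proof}

Next we turn pivotal blocks into pivotal centers. Let $\mathcal S(x,r)$ be the
event that $\loc(y,r)$ holds for all $y\in\partial B(x,2r)$. On this event, the
variables in $B(x,r-1)$ have no effect on the trajectories on $\partial B(x,2r)$,
and hence none outside $B(x,2r)$. So, for the block $Q=x+\{0,1\}^2$,
\begin{equation}\label{e:shield}
\piv_Q\cap\,\mathcal S(x,r)\subset G(x,2r)\cap\mathcal S(x,r),
\end{equation}
and the event on the right is independent of the variables in $B(x,r-1)$.

With $L=r$ and $T=(\log r)^{3/2}$, let $\mathcal N(x,r)\subset\mathcal S(x,r)$ be
the event that:
\begin{itemize}
\item $\loc(y,r)$ holds and $\eta_T(y)=\eta(y)$, for all $y\in B(x,9r)$;
\item all the cells meeting $B(x,9r)$ are regular;
\item there are at most $r^3$ ticks in $B(x,10r)\times[0,T]$.
\end{itemize}
This event depends only on the variables in $B(x,14r)$. By Lemma~\ref{l:regular}
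and Proposition~\ref{p:loc}, we have $\P[\mathcal N(x,r)^c]\leq r^{-6}$ for
large~$r$.

\begin{lemma}\label{l:surgery}
For large $r$ there is $C_r$, independent of $n$ and $q$, such that, if
$B(x,10r)\subset B_{n-1}$, then $\P[\piv_Q\cap\,\mathcal N(x,r)]$ is at most
$C_r$ times the expected number of pivotal centers in $x+[-9r,9r]^2$.
\end{lemma}

\begin{proof}
We use coordinates centered at $x$, and call the centers in $[-9r,9r]^2$
\emph{near}. Let $\mathcal D$ be the event that opening all the near centers
gives $f=1$, while closing them gives $f=0$. Changing them one at a time shows
that $\P[\mathcal D]$ is at most $4^{(18r)^2}$ times the expected number of
pivotal near centers. So it suffices to bound our probability by
$C_r\P[\mathcal D]$.

Let $X^+$ and $X^-$ be obtained from $X$ by making $Q$ initially open and closed.
Each lies in $\mathcal D$ with probability at most $16\,\P[\mathcal D]$. Let
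$\mathcal E$ be the part of $\piv_Q\cap\,\mathcal N(0,r)$ on which neither does.

On $\mathcal E$, there is an open horizontal crossing for $X^+$ and a closed
vertical crossing for $X^-$, both self-avoiding and using no near center. They
intersect, necessarily in $B_{2r}$, since both final configurations equal $\eta$
outside this box. Cut them at their first and last visits to the diamond
$\Diamond=\{\|y\|_1\leq5r\}$. We obtain four disjoint \emph{arms} in $\eta$: open
ones from the left and right sides, and closed ones from the top and bottom. They
end at four distinct sites with $\|y\|_1=5r$. We now modify $X\in\mathcal E$ so
that $\mathcal D$ occurs.

\smallskip
\emph{Step 1: performing early updates in advance.}
Let $\mathcal R$ be the smallest set of ticks that contains those in
$B_{9r}\times[0,T]$ and, together with any tick, all the earlier ticks at the
same or an adjacent site. By (a), $\mathcal R\subset B_{10r}\times[0,T]$. Let
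$\xi$ be the result of applying the updates in $\mathcal R$ to $\eta_0$, in
order. Start the dynamics from $\xi$ and erase $\mathcal R$. This preserves the
order of any two updates at equal or adjacent sites, so the final configuration
is still $\eta$. Moreover, $\xi=\eta_T=\eta$ on $B_{9r}$, and $\xi=\eta_0$
outside $B_{10r}$.

\smallskip
\emph{Step 2: a frozen ring.}
We claim that every $y\in\partial B_{7r}$ belongs to a set that is stable for
$\xi$ and contained in $B(y,r+1)$. In $\eta$, every site agrees with at least two
neighbors. Let $y_1,y_2$ be such neighbors of $y$. Extend the step from $y$ to
$y_1$ to a monochromatic non-backtracking walk. Either it revisits a site before
reaching $\partial B(y_1,r)$, or, by (b), a monochromatic path in
$B(y_1,r)\setminus\{y\}$ joins $y_1$ to a square of the same opinion. In both
cases we get a monochromatic set containing $y$ and $y_1$ in which every site
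other than $y$ has two neighbors. Its union with the corresponding set for $y_2$
is stable, which proves the claim.

Consequently, however we change $\xi$ inside $\Diamond$, the ring
$\partial B_{7r}$ never flips, and the final configuration outside it remains
$\eta$.

\smallskip
\emph{Step 3: rewiring.}
The set $P=\{-1,0,1,2\}^2$ is the union of four disjoint squares, each containing
a corner of $P$ and a corner of the middle face. We claim that the four ends of
the arms can be joined to the four corners of $P$, in some order, by disjoint
paths in $\Diamond$ that avoid the rest of $P$.

Let $\Sigma_j=\{\|y\|_1=j\}$, with $j\geq5$. The sites of $\Sigma_{j-1}$
alternate along a cycle with the sites of $\Sigma_j$ off the axes, and each of
the other four sites of $\Sigma_j$ has one neighbor in $\Sigma_{j-1}$. Thus
$\Sigma_j\cup\Sigma_{j-1}$ is connected. Given at most four sites of $\Sigma_j$,
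group them by common neighbors in $\Sigma_{j-1}$. A group has at most one site on
an axis, and if it has $l$ sites off the axes, then it has at least $l+1$
neighbors. By Hall's theorem, the sites can be matched to distinct neighbors in
$\Sigma_{j-1}$.

We therefore have four disjoint paths from the ends of the arms to
$\Sigma_{5r-7}$. They all meet the four disjoint connected sets
$\Sigma_{5r-2i}\cup\Sigma_{5r-2i-1}$, $0\leq i\leq3$. So do the four disjoint
horizontal rays leaving $P$ from its corners. Any three sites miss one member of
each of these three families, and so cannot separate the ends from the corners.
Menger's theorem gives the claim.

Change $\xi$ by giving each of the four paths, and the square in which it ends,
the opinion of its arm. The arms use no near center, so every site of an extended
arm strictly inside the frozen ring has two neighbors in that arm or its square.
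None of these sites ever flips. In the new final configuration, the middle face
thus has two open corners joined to the left and right sides, and two closed
corners joined to the top and bottom. Hence $\mathcal D$ occurs.

\smallskip
\emph{Step 4: the cost.}
Resample $\eta_0$ in $B_{10r}$. Erase each tick in $B_{10r}\times[0,T]$ with
probability $\frac12$, and add there an independent Poisson process of rate
$\frac12$. This preserves the law of $X$. From any $X\in\mathcal E$, it produces
the modification above with probability at least $2^{-r^3}(2e^{T/2})^{-|B_{10r}|}$.
So $\P[\mathcal E]\leq C_r\P[\mathcal D]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}(iii)]
Let $r_0$ be a large constant, let $r_j=20^jr_0$, and let $\ell$ be the largest
index with $r_\ell\leq\sqrt n$. Take $m\leq n-10\sqrt n$ and a block
$Q=x+\{0,1\}^2$ meeting $B_m$. Decompose according to the first $j$ for which
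$\mathcal N(x,r_j)$ occurs. Since $14r_{j-1}<r_j$, the independence noted
after~\eqref{e:shield} gives
\[
\P[\piv_Q]\leq\P[\piv_Q\cap\,\mathcal N(x,r_0)]
+\sum_{j=1}^{\ell}r_{j-1}^{-6}\,\P[G(x,2r_j)]+r_\ell^{-6}.
\]
Sum over $Q$, and apply Lemma~\ref{l:surgery} and~\eqref{e:geo}. If $r_0$ and
then $n$ are large enough, we get, with $C'$ depending only on $r_0$,
\[
I(m)\leq C'\Phi+C\sum_{j\geq1}r_{j-1}^{-6}r_j^2\;I(m+9\sqrt n)+1
\leq C'\Phi+\tfrac12I(m+9\sqrt n)+1 .
\]
Iterate this $\lfloor\sqrt n/20\rfloor$ times, starting from $m=n/2$. Since
$I(n)\leq Cn^2$, we obtain $I(n/2)\leq2C'\Phi+3$ for large $n$. By
Lemma~\ref{l:geo}, $\Phi\to\infty$ uniformly in $q\in[\frac14,\frac34]$, which is
the desired contradiction.
\end{proof}

\end{document}
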